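\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\tDn}{\widetilde{\Delta}_n}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{The error term for a cell complex in number theory}
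\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De_n$ be the simplicial complex whose faces are the sets of prime factors of the
squarefree integers up to $n$. Bj\"orner estimated the sum of its Betti numbers with
error exponent $17/54$. This exponent comes from a count of squarefree integers that
assumes the Riemann Hypothesis, and Liu later lowered it to $11/35$.

We show that under the Riemann Hypothesis
$$\sum \be_k(\De_n)=\frac{2n}{\pi^2}+O(n^{\theta}),\quad\mbox{for all }
\theta>\frac{223}{714}=0.31232\ldots$$
Without any hypothesis the formula holds for all $\theta>\max(\Theta/2,\,11/35)$, where
$\Theta$ is the supremum of the real parts of the zeros of the zeta function. Both
estimates hold also for the number of squarefree integers up to $n$. The proofs rest on
new bounds for bilinear and trilinear exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

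Let $\si(x)$ be the number of squarefree integers in $(0,x]$. The exponents $\theta$ for which
\begin{equation}\label{sqf}
\si(x)=\frac{6x}{\pi^2}+O(x^{\theta})
\end{equation}
depend on the zeros of $\zeta(s)$. The exponent $1/2$ is elementary, and every $\theta>1/4$ is
conjectured to be admissible. Under the Riemann Hypothesis, (\ref{sqf}) has been proved for
all $\theta$ greater than the following numbers:
$$
\begin{array}{ll}
9/28=0.32142\ldots & \mbox{Montgomery and Vaughan \cite{MV},}\\
8/25=0.32 & \mbox{Graham \cite{Gr},}\\
7/22=0.31818\ldots & \mbox{Baker and Pintz \cite{BP},}\\
17/54=0.31481\ldots & \mbox{Jia \cite{Ji},}\\
11/35=0.31428\ldots & \mbox{Liu \cite{Li}.}
\end{array}
$$

Bj\"orner \cite{Bj} gave this problem a topological form. The sets of prime factors of the
squarefree integers $\le n$ are the faces of a simplicial complex $\De_n$. Let $B(n)$ be the
sum of its reduced Betti numbers. The main theorem of \cite{Bj} states that
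\begin{equation}\label{betti}
B(n)=\frac{2n}{\pi^2}+O(n^{\theta})
\end{equation}
for all $\theta>17/54$. It is deduced from Jia's theorem, so its proof needs the Riemann
Hypothesis, although this is not stated there.

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$. We prove the following.

\begin{thm}\label{main}
The estimates {\rm(\ref{sqf})} and {\rm(\ref{betti})} hold
\begin{itemize}
\item[(a)] for all $\theta>\dfrac{223}{714}$, if the Riemann Hypothesis is true;
\vspace{2mm}
\item[(b)] for all $\theta>\max\left(\dfrac{\Theta}{2},\dfrac{11}{35}\right)$, unconditionally.
\end{itemize}
\end{thm}

By part (b), Liu's exponent needs only that $\Theta\le 22/35$, and Bj\"orner's theorem only that
$\Theta\le 17/27$. The recently announced bound $\Theta\le 7/8$ \cite{Op}, which we do not use,
would make every $\theta>7/16$ admissible. In Section 4 we show that the exponent $\Theta/2$
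cannot be lowered if $22/35\le\Theta\le 2/3$. We do not reach the conjectured exponent $1/4$.

As in the earlier papers, the problem is to bound sums of $\mu(d)\exp(2\pi i hx/d^2)$ with $d$ of
size $D\le x^{1-2\theta}$. The value $\theta=5/16$ is a threshold. There one has to save a factor
$D^{1/6}$, which is just what square-root cancellation in a divisor of size $D^{1/3}$ provides.
To get below it we need two estimates. The first, in Section 7, is for bilinear sums whose two
variables may have the same size. It begins with a device of Heath-Brown \cite{H1}, and gains by
keeping $h$ inside a first application of Cauchy's inequality and outside a second one. The other,
in Section 8, is for products of three factors of size about $D^{1/3}$. The closest work here is
\cite{CM}, where multidimensional forms of van der Corput's two processes give a power saving for
a triple sum of the same critical size, arising from the cubic moment of Hardy's function. Our
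argument uses the same two processes and ends with the derivative test of \cite{H2}.

In Section 5 we also record the exact size of the error term for the CW complex $\tDn$ of \cite{Bj}.

\section{Preliminaries}

We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to $\Z$. The notation $m\sim M$
means $M\le m<2M$. The parameter $x$ is large, and $\eps>0$ is arbitrarily small and may change
from line to line. We write $X\ls Y$ for $X\ll x^{\eps}Y$, and call a quantity \emph{negligible} if
it is $O(x^{-100})$. A \emph{weight} is a smooth function, supported in a fixed compact subset of
$(0,\infty)^k$, each of whose derivatives is bounded independently of all parameters.

The topological input is the following. We count $\be_{-1}(\De_1)=1$, so that $B(1)=1$.

\begin{thm}\cite[Thm. 3.1, Lemma 3.3, Cor. 5.5]{Bj}\label{top}
We have
$$B(n)=\si(n)+2\sum_{j\ge1}(-1)^j\si(n/2^j),\qquad
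\sum_k\be_k(\tDn)=\sum_{r^2\le n}B(\lfloor n/r^2\rfloor).$$
\end{thm}

Next come two classical facts about the zeta function.

\begin{thm}\label{zeta}
Let $1/2\le\al\le1$ and $A(\al)=3(1-\al)/(2-\al)$.
\begin{itemize}
\item[(a)] (Ingham; see \cite[Thm. 9.19(B)]{Ti}) For $Y\ge2$ there are $O(Y^{A(\al)}\log^5Y)$ zeros
with $\Re s\ge\al$ and $|\Im s|\le Y$.
\item[(b)] (Littlewood; see the proof of \cite[Thm. 14.2]{Ti}) If $|t|$ is large and there is no zero with
$\Re s>\al$ and $|\Im s-t|\le\log|t|$, then $1/\zeta(a+it)\ll|t|^{\eps}$ for $a\ge\al+\eps$.
\end{itemize}
\end{thm}

We freely use van der Corput's inequality and the usual derivative tests for sums and integrals,
see \cite{GK}. We also need these results.

\begin{thm}\label{tools}
\mbox{}
\begin{itemize}
\item[(a)] (Fouvry and Iwaniec \cite[Lemma 1]{FI}) Fix $a,b\ne0$. The number of integers $m,m'\asymp M$
and $n,n'\asymp N$ with $|(m/m')^a-(n/n')^b|\le\delta$ is $O((MN)^{1+\eps}+\delta M^2N^2)$.
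\item[(b)] (Robert and Sargos \cite[Thms. 1, 3]{RS}) Let $X=xH/(MN)^2>1$ and $|a_{h,m}|,|b_n|\le1$. Then
\begin{multline*}
\sum_{h\sim H}\sum_{m\sim M}\sum_{n\sim N}a_{h,m}b_n\,e\Big(\frac{hx}{m^2n^2}\Big)\\
\ll (HMN)^{1+\eps}\Big\{\Big(\frac{X}{HMN^2}\Big)^{1/4}+(HM)^{-1/4}+N^{-1/2}+X^{-1/2}\Big\}.
\end{multline*}
The term $(HM)^{-1/4}$ can be omitted if $b_n$ is the indicator function of an interval, which may
depend on $h$ and $m$.
\item[(c)] (Heath-Brown \cite[Thm. 1]{H2}) If $k\ge3$ and $|f^{(k)}|\asymp\la$ on an interval $I$ of
length at most $l$, where $l\ge 1$, then
$$\sum_{n\in I}e(f(n))\ll l^{1+\eps}\Big(\la^{\frac1{k(k-1)}}+l^{-\frac1{k(k-1)}}
+l^{-\frac2{k(k-1)}}\la^{-\frac2{k^2(k-1)}}\Big).$$
\item[(d)] (van der Corput; see \cite[Thm. 4.9]{Ti}) If $\pm f''\asymp\la_2$ and $f'''\ll\la_3$ on an
interval $I$ of length $l$, and $f'(t_r)=r$, then
\begin{multline*}
\sum_{n\in I}e(f(n))=\sum_{r\in f'(I)\cap\Z}\frac{e(f(t_r)-rt_r\pm\frac18)}{|f''(t_r)|^{1/2}}\\
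+O\big(\la_2^{-1/2}+\log(2+l\la_2)+l(\la_2\la_3)^{1/5}\big).
\end{multline*}
\end{itemize}
\end{thm}

The integrals that arise from Poisson summation are evaluated by \emph{stationary phase}
\cite[\S7.7]{Ho}, in the following form. Let $w$ be a weight in $k$ variables. Suppose that near its
support the real function $\phi$ has bounded derivatives, $\nabla\phi$ is injective, and
$|\det\Hess\phi|\gg1$. Then for $X\ge x^{\eps}$, up to an error that stays negligible when summed over
the frequencies,
$$\int w(\by)\,e\big(X(\phi(\by)-\bxi\cdot\by)\big)\,d\by
=X^{-k/2}w^*(\by_0)\,e\big(X(\phi(\by_0)-\bxi\cdot\by_0)\big).$$
Here $\nabla\phi(\by_0)=\bxi$, and the right side is zero if there is no such point. The weight $w^*$
is a truncation of the asymptotic series. It is supported in the support of $w$, does not depend on
$\bxi$, and inherits smooth dependence on parameters.

Finally, call a set or function \emph{tame} if it is semialgebraic of bounded complexity. By
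quantifier elimination \cite{BCR}, anything defined from tame objects by a formula of bounded length
is tame. A tame subset of a line is a union of $O(1)$ intervals. A tame function of one variable has
$O(1)$ intervals of monotonicity, so a tame curve in a fixed cube has bounded length. By
Davenport's lemma \cite{Da}, the number of integer points of a tame set in a box with sides
$R_1,\ldots,R_k\ge1$ equals its volume plus $O(R_1\cdots R_k/\min R_i)$.

\section{The simplicial complex $\De_n$}

For the rest of the paper put
$$\theta_0=\frac{223}{714},\qquad \gamma=1-2\theta_0=\frac{134}{357},\qquad
\tau=4\theta_0-1=\frac{89}{357}.$$
Fix a weight $V\ge0$, supported in $[1/2,2]$, such that $\sum_{j\ge0}V(d/2^j)=1$ for $d\ge1$.
For $x^{\theta_0}\le D\le2\sqrt x$ let
$$T=x/D^2,\qquad K=Dx^{-\theta_0}.$$
For $1\le H\le K$ and bounded coefficients $c_h$ define
$$S(D,H)=\frac1H\sum_{h\sim H}c_h\sum_d\mu(d)V(d/D)\,e(hx/d^2).$$
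The following estimate is proved in Sections 6--8. It needs no hypothesis.

\begin{thm}\label{expsum}
If $D\le x^{\gamma}$, then $S(D,H)\ls x^{\theta_0}$.
\end{thm}

For larger $D$ we use the zeros of $\zeta(s)$.

\begin{lem}\label{long}
We have $\displaystyle S(D,H)\ls\max_{1/2\le\al\le\Theta}D^{\al}\,T^{A(\al)-1/2}$.
\end{lem}

\begin{proof}
Let $Y=HT$, and let $w$ be a weight equal to $1$ on the range of $y=(h/H)(D/d)^2$. The Fourier
transform of $w(y)e(Yy)$ in the variable $\log y$ is $O(Y^{-1/2})$, and it decays rapidly beyond a
constant multiple of $Y$. Hence
$$S(D,H)\ll1+\frac1{H\sqrt Y}\int_{|t|\le x^{\eps}Y}|\mathcal P(t)\mathcal M(t)|\,dt,$$
where $\mathcal P(t)=\sum_{h\sim H}c_hh^{it}$ and $\mathcal M(t)=\sum\mu(d)V(d/D)d^{-2it}$.

For $|t|\le x^{\eps}$ put $\al(t)=\Theta$. For other $t$, let $\al(t)$ be the maximum of $1/2$ and the
real parts of the zeros with $|\Im s-2t|\le x^{\eps}$. Write $\mathcal M(t)$ as a Mellin integral of
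$1/\zeta(s+2it)$, truncate at $|\Im s|=x^{\eps}/2$, and move the contour to $\Re s=\al(t)+\eps$.
Theorem \ref{zeta}(b) gives $\mathcal M(t)\ls D^{\al(t)}$. By Theorem \ref{zeta}(a), the part $E_{\al}$ of
the range of integration where $\al(t)\ge\al$ has measure $\ls Y^{A}$, with $A=A(\al)$.

We claim that $\int_{E_\al}|\mathcal P|\ls H^{3/2}T^{A}$. This is clear if $H\le x^{\eps}$. Otherwise
let $k\ge1$ be the largest integer with $H^k\le4Y$. Then $k$ is bounded and $Y\le H^{2k}$. The mean value
theorem for Dirichlet polynomials gives $\int|\mathcal P|^{2k}\ls YH^k$. So, by H\"older's inequality,
$$\int_{E_\al}|\mathcal P|\ls H^{1/2}Y^{A}Y^{(1-A)/2k}\le H^{1/2}Y^AH^{1-A}=H^{3/2}T^A.$$
The lemma follows on cutting $[1/2,\Theta]$ into intervals of length $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\si(x)=\sum_d\mu(d)\lfloor x/d^2\rfloor$, we have
$$E(x):=\si(x)-\frac{6x}{\pi^2}=-\sum_{D=2^j}\ \sum_d\mu(d)V(d/D)\{x/d^2\}.$$
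The terms with $D<x^{\theta_0}$ give $O(x^{\theta_0})$. If $D>2\sqrt x$, then $\{x/d^2\}=x/d^2$. As
$\sum_{d\le y}\mu(d)\ll y^{\Theta+\eps}$, these terms give $\ls x^{\Theta/2}$ in total.

For the other $D$ we use Vaaler's approximation \cite[Thm. A.6]{GK}: there are bounded $c_h$, $c_h'$ with
$$\Big|\{y\}-\frac12-\sum_{1\le|h|\le K}\frac{c_h}{h}e(hy)\Big|\le\frac1K\sum_{|h|\le K}c_h'e(hy).$$
The constant $1/2$ contributes $\ls D^{\Theta}\ll x^{\Theta/2}$. By the first and second derivative tests,
the right side contributes
$$\ll\frac DK+\frac1K\sum_{1\le h\le K}\Big(\sqrt{hT}+\frac D{hT}\Big)\ls x^{\theta_0}+x^{1/2-\theta_0}.$$
What remains is $O(\log^2x)$ sums $S(D,H)$ and their conjugates. Theorem \ref{expsum} covers
$D\le x^{\gamma}$. For $D>x^{\gamma}$ we have $1/4\le T\le x^{\tau}$, and Lemma \ref{long} gives
$$S(D,H)\ls\max_{1/2\le\al\le\Theta}x^{\al/2}\,T^{A(\al)-(1+\al)/2}.$$
If $\Theta=1/2$ this is $(xT)^{1/4}\le x^{\theta_0}$. In general the maximum over $T$ is attained at an
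endpoint. The lower endpoint gives the exponent $\al/2\le\Theta/2$. The upper one gives
\begin{align*}
1+\frac{3\tau}2-\frac{(1-\tau)(2-\al)}2-\frac{3\tau}{2-\al}
&\le1+\frac{3\tau}2-\sqrt{6\tau(1-\tau)}\\
&=0.314281\ldots<\frac{11}{35}.
\end{align*}
This proves both statements about (\ref{sqf}). By Theorem \ref{top},
$$B(n)-\frac{2n}{\pi^2}=E(n)+2\sum_{j\ge1}(-1)^jE(n/2^j),$$
and (\ref{betti}) follows.
\end{proof}

\section{Some consequences for the zeta function}

Conversely, an estimate for the Betti numbers restricts the zeros. The argument is the usual one
for lower bounds in (\ref{sqf}).

\begin{prop}\label{strip}
If {\rm(\ref{betti})} holds for some $0<\theta<1/3$, then $\zeta(s)$ has no zero in the strip
$2\theta<\Re s<2-4\theta$.
\end{prop}

\begin{proof}
By Theorem \ref{top}, $B(n)$ is the sum of the first $n$ coefficients of
$$\frac{1-2^{-s}}{1+2^{-s}}\cdot\frac{\zeta(s)}{\zeta(2s)}.$$
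So $s=1$ is the only pole of $\zeta(s)/\zeta(2s)$ with $\Re s>\theta$. Suppose that the strip contains a
zero, and choose one, $\rho$, with least positive imaginary part. Then $\zeta(\rho/2)=0$, and hence
$\zeta(1-\bar\rho/2)=0$. This last zero has real part between $2\theta$ and $1-\theta<2-4\theta$, and its
imaginary part is half that of $\rho$. This is a contradiction.
\end{proof}

\begin{cor}
If $22/35\le\Theta\le2/3$, then the infimum of the admissible exponents in {\rm(\ref{betti})} is
exactly $\Theta/2$.
\end{cor}

\begin{proof}
If $0<\theta<\Theta/2$, then some zero has $2\theta<\Re s\le2/3<2-4\theta$. Now use
Proposition \ref{strip} and Theorem \ref{main}(b).
\end{proof}

Note that an unconditional proof of (\ref{betti}) for all $\theta>17/54$ would exclude zeros from the
strip $17/27<\Re s<20/27$.

\section{The cell complex $\tDn$}

The CW complex $\tDn$ has a cell for each integer $\le n$. In \cite[Thm. 5.6]{Bj} its Betti sum is
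estimated with error exponent $22/27$. Here an elementary identity settles the matter.

\begin{prop}
We have $\sum_k\be_k(\tDn)=n/3+O(\log n)$, and the error term is not $o(\log n)$.
\end{prop}

\begin{proof}
Since $\sum_r\si(y/r^2)=\lfloor y\rfloor$, Theorem \ref{top} gives
$$\sum_k\be_k(\tDn)=n+2\sum_{j\ge1}(-1)^j\Big\lfloor\frac n{2^j}\Big\rfloor
=\frac n3-2\sum_{j\ge1}(-1)^j\Big\{\frac n{2^j}\Big\}.$$
The last sum is $O(\log n)$. Let $n=(4^m-1)/3$ and $j\le2m$. Then $\{n/2^j\}+2^{-j}/3$ equals $2/3$ for
odd $j$ and $1/3$ for even $j$. So the error is $2m/3+O(1)$.
\end{proof}

\section{Exponential sums with the M\"obius function}

From now on $x^{\theta_0}\le D\le x^{\gamma}$ and $1\le H\le K$. Put
$$L=K^2T/D=x^{\gamma}/D,\qquad\mbox{so that}\quad 1\le L\le x^{0.064}.$$
The following inequalities need only be checked at $D=x^{\gamma}$:
\begin{equation}\label{sizes}
\begin{gathered}
K^2\le D^{0.336},\qquad D^{1/2}\le T,\qquad K^2L\le D^{2/5},\\
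K^2\le x^{1/31}D^{1/4},\qquad K^4\le x^{1/31}D^{3/5}.
\end{gathered}
\end{equation}
We have to save a factor $K$ over the trivial bound. This will follow from the next two
propositions, which are proved in Sections 7 and 8.

\begin{prop}\label{bil}
Let $MN\asymp D$ and $K^2/H\ll N\ll D^{1/2}$. Suppose that $N\le K^2L$ or $H\le x^{1/31}$. Then, for all
bounded coefficients,
$$\sum_{h\sim H}\sum_{m\sim M}\sum_{n\sim N}c_ha_mb_n\,e\Big(\frac{hx}{m^2n^2}\Big)\ls\frac{HD}K.$$
\end{prop}

\begin{prop}\label{tri}
Let $WN_1N_2N_3\asymp D$, where $W\ge1$ and $HWN_i\ll K^2$ for $i=1,2,3$. Let
$f(\by)=(y_1y_2y_3)^{-2}$, let $g$ be a weight, and let $F\asymp TH$. Then, with $y_i=n_i/N_i$,
$$\sum_{n_1,n_2,n_3}g(\by)\,e(Ff(\by))\ls\frac{N_1N_2N_3}K.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{expsum}]
Let $\mu_0$ be the restriction of $\mu$ to $[1,(2D)^{1/5}]$. Heath-Brown's identity
\cite[\S13.3]{IK} says that on $[1,2D]$
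$$\mu=\sum_{j=1}^5(-1)^{j-1}\binom5j\,\mu_0^{*j}*1^{*(j-1)}.$$
Insert this and split each variable dyadically by means of $V$. We obtain $\ls1$ sums in which
$d=\prod n_i$, with at most nine factors $n_i\asymp D^{\nu_i}$, where $\nu_i\ge0$ and $\sum\nu_i=1$.
A variable with $\nu_i\ge1/4$ carries no M\"obius factor. Whenever we group the variables into two
products $m$ and $n$, we separate them in $V(mn/D)$ by Mellin inversion. The resulting coefficients
are $\ls1$.

In Theorem \ref{tools}(b) we have $X\asymp TH$. If $N\gg K^2L=K^4T/D$, then all the terms in braces except
possibly $(HM)^{-1/4}$ are $O(1/K)$. By (\ref{sizes}) and partial summation, this disposes of the sums
in which some $\nu_i\ge2/5$. So assume that all $\nu_i<2/5$.

Suppose first that $H>x^{1/31}$. We claim that some subsum of the $\nu_i$ lies in $[1/4,2/5]$. If not,
then all $\nu_i<1/4$. Call $\nu_i$ large if it exceeds $3/20$. Any two large terms add up to more than
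$2/5$, so there are at most four. Start with one large term, or with $0$ if there is none, and add the
small terms one at a time. The sum cannot jump over $[1/4,2/5]$, so it stays below $1/4$. Thus
$\sum\nu_i<1$, which proves the claim.

The claim gives a bilinear sum with $D^{1/4}\ll N\ll D^{2/5}$. By (\ref{sizes}), $N\gg K^2/H$ and
$HM\gg K^4$. We use Proposition \ref{bil} if $N\le K^2L$, and Theorem \ref{tools}(b) otherwise.

Now suppose that $H\le x^{1/31}$. Write $K^2/H=D^{\al}$, so that $0\le\al\le0.336$. If some subsum lies
in $[\al,1-\al]$, then Proposition \ref{bil} applies. If not, then all $\nu_i<\al$. This time call $\nu_i$
large if it exceeds $1-2\al$. As before, the small terms together with at most one large term add up
to less than $\al$. Since $2\al<1$ and $1-2\al>1/4$, there are exactly three large terms. We fix $h$ and
the small variables, whose product has size $W$, say, and apply Proposition \ref{tri}.
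\end{proof}

\section{Bilinear sums}

In this section we prove Proposition \ref{bil}. Denote the sum by $\Sigma$.

\medskip\noindent\emph{Step 1: the first differencing.}
Put $z(h,n)=xh/(n^2M^3)$ and $L_1=x^{-\eps}L$. The numbers $z(h,n)/L_1$ lie in an interval of length
$O(x^{\eps}NH/K^2)$, and $NH/K^2\gg1$. Let $\varphi_0$ be a smooth even bump function of integral $1$,
and let $\varphi=\varphi_0*\varphi_0$. Insert $1=\int\varphi_0(z(h,n)/L_1-t)\,dt$ and apply Cauchy's
inequality in $m$ and $t$. With $y=z(h',n')-z(h,n)$ and a weight $w_0$, this gives
$$|\Sigma|^2\ls\frac{MNH}{K^2}\sum_{h,n,h',n'}\overline{c_hb_n}\,c_{h'}b_{n'}\,
\varphi\Big(\frac y{L_1}\Big)\sum_mw_0\Big(\frac mM\Big)e\Big(\frac{yM^3}{m^2}\Big).$$
We must show that the multiple sum is $\ls MNH$.

Apply Poisson summation in $m$. The zero frequency is $O(M(1+M|y|)^{-2})$. By Theorem \ref{tools}(a)
there are $\ls HN+YHN^2/T$ quadruples with $M|y|\le Y$. Since $N\ll T$, the zero frequency contributes
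$\ls MNH$.

The other frequencies come in conjugate pairs $\pm r$. By stationary phase only $1\le r\ll L_1$ matter,
and each of them contributes $O((M/r)^{1/2}|\BB|)$, where
$$\BB=\sum_{h,n,h',n'}\overline{c_hb_n}\,c_{h'}b_{n'}\,w\Big(\frac yr\Big)\,
e\Big(\frac32(2xr^2)^{1/3}\Big(\frac{h'}{n'^2}-\frac h{n^2}\Big)^{1/3}\Big)$$
for a weight $w$. So we fix $r$, and it suffices to prove that $|\BB|^2\ls H^2N^2M/r$. Put $G=rD$ and
$$Q=\frac{GD^2}{xH},\qquad F=Mr\asymp\frac GN,\qquad J_0=\frac{H^2Q^2r}M\asymp\frac{G^3D^2N}{x^2}.$$
In $\BB$ the phase has size $F$, and $n\sqrt{h'/h}-n'\asymp Q$. The goal becomes
\begin{equation}\label{goal}
|\BB|^2\ls(H^2NQ)^2/J_0 .
\end{equation}
Theorem \ref{tools}(a) gives $\BB\ls HN+H^2NQ$. Since $r\ll M$, this proves (\ref{goal}) when $J_0\le1$.
So assume that $J_0>1$. Then
\begin{equation}\label{ranges}
G,D\ll x^{\gamma},\quad x^{2-5\gamma}\ll N\ll x^{\gamma/2},\quad Q\ll x^{-\eps}N,\quad F/Q\gg x^{0.06}.
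\end{equation}

\medskip\noindent\emph{Step 2: the second differencing.}
Let $J$ be an integer with $J_0\le J\le x^{-1/50}Q$, to be chosen below. Apply Cauchy's inequality in
$h,h',n$, and van der Corput's inequality in $n'$ with shifts $|j|<J$. By positivity, $n$ may then run
over all positive integers. The shift $j=0$ is acceptable in (\ref{goal}). It remains to show that
\begin{equation}\label{goal2}
\frac1{JN}\sum_{0<j<J}\Big(1-\frac jJ\Big)\sum_{n'}b_{n'}\overline{b_{n'+j}}\;\frac{C(n',j)}{H^2Q}
\ls\frac1{J_0},
\end{equation}
where $b_n=0$ unless $n\sim N$, and
$$C(n',j)=\sum_{h,h'\sim H}\sum_nw_1\,e(\Omega).$$
Here $w_1$ is the product of the two weights, and $\Omega$ is the difference of the phases of $\BB$ at
$n'$ and $n'+j$.

Write $v=n'+j/2$ and $n=\sqrt{h/h'}\,(v+t)$. Then $w_1$ is supported where $t\asymp Q$, and has bounded
derivatives in $t/Q$, $v/N$ and $j/Q$. We have
$$\big((v\mp\tfrac j2)^{-2}-(v+t)^{-2}\big)^{1/3}
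=\frac{\big((t\pm\frac j2)(2v+t\mp\frac j2)\big)^{1/3}}{\big((v+t)(v\mp\frac j2)\big)^{2/3}}.$$
Expanding in the small quantities $t/v$ and $j/t$, we find that
\begin{equation}\label{Omega}
\Omega=\frac{3\Gamma j}{2vt^{2/3}}\;\mathcal G\Big(\frac tv,\frac{j^2}{t^2}\Big),\qquad
\Gamma=\frac{(4xr^2h')^{1/3}}3,
\end{equation}
where $\mathcal G(p,q)=1+\frac5{108}q+O(|p|+q^2)$ is a fixed convergent power series. Thus $\Omega$ has size
$$X=Fj/Q.$$

\medskip\noindent\emph{Step 3: the case $N\le K^2L$.}
Here $N\le Dx^{-\tau}$, so
$$1<J_0\ll(GD)^3x^{-2-\tau}\ll x^{1/357}.$$
Since $H\le K$, it follows that $Q\ge GDx^{\theta_0-1}\gg x^{0.062}$. Also $F\ll x^{0.2522}$ and
$F/Q\gg x^{0.123}$. Take $J=\lceil J_0\rceil$. By (\ref{Omega}), the fourth derivative of $\Omega$ in $n$
is $\asymp Fj/Q^5$. Theorem \ref{tools}(c) gives
$$\frac{C(n',j)}{H^2Q}\ls\Big(\frac{FJ}{Q^5}\Big)^{1/12}+Q^{-1/12}+\Big(\frac QF\Big)^{1/24}\ll x^{-0.004},$$
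which proves (\ref{goal2}).

\medskip\noindent\emph{Step 4: the second Poisson summation.}
From now on $H\le x^{1/31}$. Put $\eta=N^{1/2}x^{-0.12}$. By (\ref{ranges}),
$$\eta\ll x^{-0.026},\qquad J_0/(\eta Q)\asymp G^2N^{1/2}Hx^{-0.88}\ll x^{-0.003}.$$
So both $J=\lceil J_0\rceil$ and $J=\lceil\eta Q\rceil$ are permitted.

Apply Poisson summation in $n$, and let $R=X/Q$. Up to a negligible error,
\begin{equation}\label{dual}
C(n',j)=\frac Q{\sqrt X}\sum_{h,h'\sim H}\ \sum_{s\asymp R}w_2\,e(\omega v+\Psi),\qquad
\omega=s\sqrt{h/h'} .
\end{equation}
Here $s$ runs over positive integers, $w_2$ depends on $h,h',s$ and has bounded derivatives in $\log v$
and $\log j$, and $\Psi$ is the critical value of $\omega t+\Omega$ as a function of $t$.

Put $t_0=(\Gamma j/\omega v)^{3/5}\asymp Q$, $p=t_0/v$ and $q=(j/t_0)^2$. For $t=t_0u$ the function
$\omega t+\Omega$ equals $\omega t_0\big(u+\frac32u^{-2/3}\mathcal G(pu,q/u^2)\big)$. When $p=q=0$ it has a
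nondegenerate critical point at $u=1$. Hence
\begin{equation}\label{Psi}
\Psi=\kappa\,(j/v)^{3/5}\,\mathcal H(p,q),\qquad \kappa=(4xr^2hs^2/27)^{1/5},
\end{equation}
where $\mathcal H(p,q)=\frac52+\frac5{72}q+O(|p|+q^2)$ is a fixed convergent power series. For fixed
$x,r,j$, the number $t_0$ is a constant multiple of $\kappa^{-3/2}h'^{1/2}v^{-3/5}$. So $\Psi$ is a series of
monomials in $\kappa$, $h'$ and $v$, and can be differentiated term by term.

\medskip\noindent\emph{Step 5: the case $J_0^2>H^2Q$.}
This condition implies that
\begin{equation}\label{smallH}
H\ll G^5D^2N^2x^{-3}\ll x^{1/357}.
\end{equation}
Take $J=\lceil J_0\rceil$, insert (\ref{dual}) in (\ref{goal2}), and fix $h,h',s$. Then $j$ is confined to a
range $j\asymp J_1$, where $J_1=sQ^2/F\ll J_0$. Put $X_1=FJ_1/Q$ and $P=F(J_1/Q)^3$. With $n_1=n'$ and
$n_2=n'+j$ we are left with a sum
$$\mathcal T=\sum_{n_1,n_2}b_{n_1}\overline{b_{n_2}}\,w_3\,e(\omega v+\Psi),$$
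where $w_3$ is bounded and has bounded variation in $n_1$. If $\mathcal T\ll NJ_1P^{-1/2}$, then each dyadic
range of $s$ contributes $\ll J_1X_1^{1/2}/(JQP^{1/2})=1/J$ to (\ref{goal2}), which is enough.

This bound for $\mathcal T$ is trivial if $P\le1$, so let $P>1$. The quantities $P$ and $P^3X_1/J_1^3$
increase with $J_1$. Evaluating at $J_0$ and using (\ref{smallH}), we get
\begin{gather*}
P\ll G^7N^2H^3x^{-3}\ll x^{4/357},\\
P^3X_1/J_1^3\ll G^{15}D^{-6}N^3H^{10}x^{-4}\ll G^{30}N^9H^7x^{-13}\ll x^{-0.03}.
\end{gather*}
In particular $P\le J_1$. Since $j/v$, $p$ and $q$ are small, (\ref{Psi}) shows that
$|\partial_{n_1}^2\partial_{n_2}\Psi|\asymp X_1/J_1^3$. Apply Cauchy's inequality in $n_1$, van der Corput's
inequality in $n_2$ with shifts less than $P$, and the second derivative test in $n_1$. The result is
$$\frac{|\mathcal T|^2}{(NJ_1)^2}\ll\frac1P+\Big(\frac{PX_1}{J_1^3}\Big)^{1/2}+\Big(\frac QF\Big)^{1/2}
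\ll\frac1P,$$
as required.

\medskip\noindent\emph{Step 6: the case $J_0^2\le H^2Q$.}
Take $J=\lceil\eta Q\rceil$, and put
$$E_j=\frac1N\sum_{n'\sim N}\Big|\frac{C(n',j)}{H^2Q}\Big|^2 .$$
By Cauchy's inequality, (\ref{goal2}) follows if
\begin{equation}\label{goal3}
(j/J)^2J_0^2E_j\ls1\qquad(0<j<J).
\end{equation}
Fix $j$. We may assume that $R\gg1$, since otherwise the sum in (\ref{dual}) is empty. Majorize the range
of $n'$ by a weight and expand the square. This bounds $E_j$ by $O(X/Q^2)$ times the average of $|U|$ over
pairs of triples $(h,h',s)$, $(\tilde h,\tilde h',\tilde s)$, where
$$U=\frac1N\sum_{n'}w_4(v/N)\,e\big((\omega-\tilde\omega)v+\psi(v)\big),\qquad\psi=\Psi-\tilde\Psi,$$
and $w_4$ is a weight. Put $\rho=Q/N+(j/Q)^2\asymp p+q$ and $Z=X\rho$. For each pair put
$$\delta_1=|\log(\kappa/\tilde\kappa)|,\qquad\delta_2=|\log(h'/\tilde h')|,\qquad
Y=1+X\delta_1+Z\delta_2\ll X.$$

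We estimate $\psi$ by integrating the gradient of (\ref{Psi}) along a segment in the variables
$(\log\kappa,\log h')$. The leading term of (\ref{Psi}) does not involve $h'$. Hence
$\psi^{(k)}\ll YN^{-k}$ for all $k$. By Poisson summation, $U$ is a sum of $\ls1+Y/N$ integrals, and it is
negligible unless
$$\|\omega-\tilde\omega\|\le x^{\eps}Y/N .$$
Call a pair satisfying this condition \emph{resonant}. Call a pair \emph{regular} if
$\delta_1\ge C_0\rho\delta_2$, where $C_0$ is a large constant, and \emph{singular} otherwise.

For a regular pair $N^2|\psi''|\asymp Y-1$, so
\begin{equation}\label{reg}
U\ls(1+Y/N)Y^{-1/2}.
\end{equation}
For a singular pair $Y\ll1+Z$. Call $j$ \emph{large} if $(j/Q)^2\ge x^{\eps}Q/N$, and \emph{small} otherwise.
For small $j$ we use only $U\ll1$. For large $j$ we have $p=o(q)$, and we use the operator
$\mathcal L=v^3\partial_v^3+\frac{13}5v^2\partial_v^2$. It multiplies $v^a$ by $a(a-1)(a+\frac35)$. So it
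annihilates the leading term of (\ref{Psi}), but not the term linear in $q$, which is a multiple of
$\kappa^4h'^{-1}v^{3/5}$. Therefore
$$|\mathcal L\,h'\partial_{h'}\Psi|\asymp Z,\qquad\mathcal L\,\kappa\partial_{\kappa}\Psi\ll Z .$$
As $\delta_1=o(\delta_2)$, this gives $|\mathcal L\psi|\asymp Z\delta_2\asymp Y-1$. The range of $v$ thus splits
into $O(1)$ intervals, on each of which $N^2|\psi''|$ or $N^3|\psi'''|$ is $\gg Y-1$. Moreover
$Z\ll F\eta^3\ll N$. So for singular pairs and large $j$,
\begin{equation}\label{sing}
U\ls Y^{-1/3}.
\end{equation}

We claim that the proportion of pairs that are resonant and have $Y\le Y_0$ is
\begin{equation}\label{count}
\ls\frac1{H^2R}+\frac{Y_0}X\Big(\frac1H+\min\Big(1,\frac{Y_0}N\Big)\Big)+\frac1R\min\Big(1,\frac{Y_0}Z\Big).
\end{equation}
For the pairs with $h'=\tilde h'$, apply Theorem \ref{tools}(a) to the condition $\delta_1\le Y_0/X$. This
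gives the proportion $\ls1/(H^2R)+Y_0/(XH)$.

For the pairs with $h'\ne\tilde h'$, fix $(h,h',s)$ and put $\delta=\min(1,x^{\eps}Y_0/N)$. Since
$\delta_2\le Y_0/Z$, there are $O(H^2\min(1,Y_0/Z))$ choices of $(\tilde h,\tilde h')$. Counting the least
admissible $\tilde s$ for each choice gives the last term of (\ref{count}). Any other admissible $\tilde s$
exceeds the least one by an integer $k$ with
$$1\le k\ll RY_0/X,\qquad\Big\|k\sqrt{\tilde h/\tilde h'}\Big\|\le2\delta .$$
So $|k'/k-(\tilde h/\tilde h')^{1/2}|\le2\delta/k$ for an integer $k'\asymp k$. By Theorem \ref{tools}(a), applied
to dyadic ranges of $k$, there are $\ls(RY_0/X)(H+\delta H^2)$ such triples $(\tilde h,\tilde h',k)$. Division
by $H^2R$ completes the proof of (\ref{count}).

Now combine (\ref{reg}), (\ref{sing}) and (\ref{count}) over dyadic ranges of $Y$. For the regular pairs with
$Y>N$ simply use $U\ls X^{1/2}/N$. We obtain
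$$E_j\ls\frac1{H^2Q}+\frac{X^{1/2}}{HQ^2}+\frac{X^{3/2}}{NQ^2}+
\begin{cases}
\dfrac1{QZ^{1/3}}+\dfrac{Z^{2/3}}{HQ^2}+\dfrac{Z^{5/3}}{NQ^2},&j\mbox{ large},\\[4mm]
\dfrac1Q+\dfrac Z{HQ^2}+\dfrac{Z^{6/5}}{N^{1/5}Q^2},&j\mbox{ small}.
\end{cases}$$
The first term satisfies (\ref{goal3}) by the hypothesis of this step. For the others note that
$X\ll F\eta$. For large $j$ we have $Z\asymp F\eta^3(j/J)^3$. For small $j$ we have $Z\ls F\eta Q/N$ and
$(j/J)^2\ls Q/(N\eta^2)$. The table lists the resulting bound for $(j/J)^2J_0^2$ times each term. Its
last column uses $G,D\ll x^{\gamma}$, $N\ll x^{\gamma/2}$ and $H\le x^{1/31}$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\mbox{term}&\mbox{bound}&\mbox{at most}\\\hline
X^{1/2}/(HQ^2)&G^{9/2}N^{7/4}H\,x^{-2.06}&x^{-0.010}\\
X^{3/2}/(NQ^2)&G^{11/2}N^{1/4}H^2x^{-2.18}&x^{-0.004}\\
1/(QZ^{1/3})&G^{14/3}D^2N^{11/6}H\,x^{-2.88}&x^{-0.001}\\
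Z^{2/3}/(HQ^2)&G^{14/3}N^{7/3}H\,x^{-2.24}&x^{-0.018}\\
Z^{5/3}/(NQ^2)&G^{17/3}N^{11/6}H^2x^{-2.6}&x^{-0.064}\\
1/Q&G^6D^4x^{-3.76}&x^{-0.006}\\
Z/(HQ^2)&G^6D^2N^{1/2}x^{-3.12}&x^{-0.023}\\
Z^{6/5}/(N^{1/5}Q^2)&G^{32/5}D^{12/5}H^{4/5}x^{-3.344}&x^{-0.015}
\end{array}
$$
This proves (\ref{goal3}), and with it Proposition \ref{bil}. \qed

\section{Trilinear sums}

It remains to prove Proposition \ref{tri}. After differencing, the phase will be close to a directional
derivative of $f$. The Hessian of such a derivative can be singular, so we begin by describing how it
degenerates.

\begin{lem}\label{geom}
Let $\phi_0=\bv\cdot\nabla f$, where $\max|v_i|=1$. The following hold uniformly in $\bv$ on any fixed
compact subset of $(0,\infty)^3$.
\begin{itemize}
\item[(i)] At each point some principal $2\times2$ minor of $\Hess\phi_0$ has absolute value $\gg1$.
\item[(ii)] $|\det\Hess\phi_0|+|\nabla\det\Hess\phi_0|\gg1$.
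\item[(iii)] A connected set on which $\nabla\phi_0$ varies by at most $\eta$ has diameter
$O(\eta^{1/8}/\min|v_i|)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $p_i=v_i/y_i$, $P=p_1+p_2+p_3$ and $d_i=P+p_i$. The $d_i$ are independent linear forms in $\bp$, so they
are not all zero. Differentiation gives
$$y_i\partial_i\phi_0=2f\cdot(2P+p_i),\qquad
y_iy_j\partial_i\partial_j\phi_0=-4f\cdot(d_i+d_j+\delta_{ij}d_i).$$
By compactness, it suffices in (i) and (ii) to prove nonvanishing at each point.

(i) The minors are nonzero multiples of $9d_id_j-(d_i+d_j)^2$. If all three vanish, then no $d_i$ is zero
and each ratio $d_i/d_j$, $i\ne j$, equals $((7+\sqrt{45})/2)^{\pm1}$. This is impossible, since
$(d_1/d_2)(d_2/d_3)(d_3/d_1)=1$.

(ii) The determinant is $-64f^4C$, where $C=16s_3-s_1s_2$ and the $s_k$ are the elementary symmetric
functions of the $d_i$. So we must exclude that $C=0$ and $p_i\,\partial C/\partial p_i=0$ for all $i$.

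If no $p_i$ is zero, this would be a singular point of the cubic $C=0$. But
$$\partial C/\partial d_1-\partial C/\partial d_2=(d_2-d_1)(16d_3-s_1),$$
and similarly for the other pairs. So $(d_1,d_2,d_3)$ would be a multiple of $(1,1,1)$ or of a permutation
of $(1,1,14)$, and there $C\ne0$. If only $p_3$, say, is zero, we would have a multiple root of the
restriction of $C$ to $p_3=0$. This restriction is
$$\tfrac49(d_1+d_2)\big(9d_1d_2-(d_1+d_2)^2\big),$$
which has three distinct roots. Finally, if $p_2=p_3=0$, then $C=12p_1^3\ne0$.

(iii) The quadratic forms $k_i(\bp)=p_i(2P+p_i)$ have no common complex zero other than the origin.
Indeed, if exactly $m$ coordinates of a common zero are nonzero, then they equal $-2P$. So $P=-2mP$, and
$\bp=0$. Hence $\mathbb C[\bp]$ is a free module of rank $8$ over $\mathbb C[k_1,k_2,k_3]$, and each $p_i$ is a
root of a monic polynomial of degree $8$ over this ring.

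Let $\bp^*=\sqrt{2f}\,\bp$. Then $k_i(\bp^*)=v_i\partial_i\phi_0$ varies by at most $\eta$ on our set. So $p_i^*$
stays within $O(\eta^{1/8})$ of the roots of a fixed polynomial of degree $8$. By connectedness it varies by
$O(\eta^{1/8})$. Now $p_i^*=\sqrt2\,v_i/(y_i\,y_1y_2y_3)$, and the three numbers $y_i\,y_1y_2y_3$ determine $\by$
smoothly. This gives (iii).
\end{proof}

We turn to the proof of Proposition \ref{tri}.

\medskip\noindent\emph{Step 1: sizes.}
Let $c=1/5712$, so that $\theta_0=5/16-c$. Write $D=x^{3/8+a}$ and $U=HW=x^u$. Then $K^2=x^{1/8+2a+2c}$
and $L=x^{2c-a}$. Let $\NN=N_1N_2N_3$, and let $N_+$ and $N_-$ be the largest and smallest $N_i$. The
hypotheses give $D/U\ll\NN\ll(K^2/U)^3$. So, up to $O(1/\log x)$,
\begin{equation}\label{region}
a\le2c,\qquad0\le2u\le5a+6c .
\end{equation}
Put $\delta=(K^2/\NN)^{1/3}$ and $\La_0=F\delta$. Since $F\asymp LU\delta^{-3}$, we have
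\begin{equation}\label{Lambda}
\La_0^{3/2}\asymp(LU)^{3/2}\,\NN/K^2 .
\end{equation}
From (\ref{region}) and $D/K^4\ll N_-\le N_+\ll K^2$ we read off that
\begin{equation}\label{num}
\begin{gathered}
1\le LU\ll x^{8c},\qquad K^2/N_-\ll x^{1/357},\qquad x^{0.1232}\ll N_i\ll x^{0.1261},\\
x^{0.2478}\ll\NN/K^2\ll x^{1/4},\qquad x^{0.1652}\ll\La_0\ll x^{0.1681}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2: differencing, and Poisson summation in two variables.}
Apply van der Corput's inequality in three variables, with shifts $\bq\in\Z^3$, $|q_i|\le\delta N_i$. There are
$\asymp K^2$ shifts. So it suffices to prove that
\begin{equation}\label{goal4}
\sum_{\bq\ne0}|S_{\bq}|\ls\NN,
\end{equation}
where $S_{\bq}$ is the differenced sum. To describe it, write $(q_i/N_i)_i=\rho\bv$ with $\max|v_i|=1$ and
$0<\rho\le\delta$. Put $\La=F\rho$ and $R_i=\La/N_i$. Then $x^{0.123}\ll\La\le\La_0$, and
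$$S_{\bq}=\sum_{n_1,n_2,n_3}g(\by+\rho\bv)\overline{g(\by)}\,e(\La\phi(\by)),\qquad
\phi(\by)=\frac{f(\by+\rho\bv)-f(\by)}{\rho}.$$
The function $\phi$ is rational of bounded degree, and $\phi-\phi_0$ and its derivatives are $O(\delta)$. So
parts (i) and (ii) of Lemma \ref{geom} hold for $\phi$. By (ii),
\begin{equation}\label{sublevel}
\mathrm{vol}\{\by:|\det\Hess\phi|\le\eta\}\ll\eta .
\end{equation}

By (i), a partition of unity splits $S_{\bq}$ into $O(1)$ sums, each supported in a small cube near which
one fixed principal $2\times2$ block of the Hessian is nonsingular and almost constant. We treat one such
sum, still called $S_{\bq}$, and number the variables so that the block belongs to $y_1,y_2$. Poisson
summation in $n_1,n_2$ gives, up to a negligible error,
\begin{equation}\label{two}
S_{\bq}=\frac{N_1N_2}{\La}\sum_{r_1\ll R_1}\ \sum_{r_2\ll R_2}\ \sum_{n_3}g^*(\by)\,e(\La\psi(y_3)).
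\end{equation}
Here $g^*$ is a weight, $\xi_i=r_i/R_i$, and $\by$ is the point of the cube, if any, with $y_3=n_3/N_3$,
$\partial_1\phi=\xi_1$ and $\partial_2\phi=\xi_2$. The phase is $\psi=\phi-\xi_1y_1-\xi_2y_2$. We have
$\psi'=\partial_3\phi$ and $\psi'''\ll1$, and $\psi''$ is $\det\Hess\phi$ divided by the chosen minor.

Estimating (\ref{two}) trivially gives $S_{\bq}\ll N_+(\La+N_+^2/\La)$. There are $O(K^2x^{-0.036})$ shifts with
$\rho\le x^{-0.012}\delta$. By (\ref{num}) they contribute $O(K^2x^{0.2462})=O(\NN)$ to (\ref{goal4}). So from
now on $\rho>x^{-0.012}\delta$. Writing $R_-$ and $R_+$ for the smallest and largest $R_i$, we then have
$R_-\gg x^{0.027}$.

\medskip\noindent\emph{Step 3: the degenerate part.}
Let $\eta_0=x^{-1/16}$, and consider the terms of (\ref{two}) with $|\psi''|\le\eta_0$. For real $r_1,r_2$ the
corresponding $y_3$ form $O(1)$ intervals. Their total length $\ell(r_1,r_2)$ is a tame function, and by
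(\ref{sublevel}) its integral is $O(R_1R_2\eta_0)$. Let $\ell_{\bq}$ be its supremum. Apply Davenport's lemma to
the sets $\{\ell>t\}$ and integrate over $0<t<\ell_{\bq}$. This gives
$$\sum_{r_1,r_2}\ell(r_1,r_2)\ll R_1R_2\eta_0+R_+\ell_{\bq}.$$
So these terms contribute
$$\ll\La+\La N_+\eta_0+\NN\ell_{\bq}/N_-\ll x^{0.232}+x^{1/357}\ell_{\bq}\,\NN/K^2$$
to $S_{\bq}$.

Along each of the intervals, $\partial_1\phi$ and $\partial_2\phi$ are constant and $\partial_3\phi$ varies by
$O(\eta_0)$. Since $\delta\le\eta_0$, Lemma \ref{geom}(iii) gives $\ell_{\bq}\ll x^{-1/128}/\min|v_i|$. This is
$O(x^{-1/357})$ if $\min|v_i|\ge x^{-1/357}$. There are only $O(K^2x^{-1/357})$ other shifts, and for them
$\ell_{\bq}\ll1$. Hence the degenerate part is acceptable in (\ref{goal4}).

\medskip\noindent\emph{Step 4: the dual sum.}
Split the remaining terms into ranges $\pm\psi''\sim\eta$, where $\eta_0\le\eta\ll1$. Apply Theorem
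\ref{tools}(d), with partial summation, to the sum over $n_3$. The error terms contribute
$$\ls N_+\La^{1/2}\eta_0^{-1/2}+\La^{7/5}\ll x^{0.242}$$
to $S_{\bq}$, which is $O(\NN/K^2)$. Put $\mathcal R=R_1R_2R_3$. Apart from a constant factor, the main term is
\begin{equation}\label{three}
\frac{\La^{3/2}}{\mathcal R}\sum_{\br\in\Z^3}\ \sum_{\by}\frac{g^*(\by)}{|\psi''|^{1/2}}\,e(\La\Phi(\bxi)),\qquad
\Phi(\bxi)=\phi(\by)-\bxi\cdot\by .
\end{equation}
Here $\xi_i=r_i/R_i$, and $\by$ runs over the $O(1)$ solutions of $\nabla\phi(\by)=\bxi$ in the part of the cube
where $\pm\psi''\sim\eta$. By (\ref{sublevel}), the image of this part under $\nabla\phi$ has volume $O(\eta^2)$.
By Davenport's lemma, (\ref{three}) therefore has $O(\mathcal R(\eta^2+1/R_-))$ terms. If $\eta\le x^{-1/100}$, the
trivial bound for (\ref{three}) is
\begin{equation}\label{smalleta}
\ll\La^{3/2}x^{-0.015}+x^{0.242}.
\end{equation}

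Now let $\eta>x^{-1/100}$, so that there are $O(\eta^2\mathcal R)$ terms. Locally $\by$ is an analytic function of
$\bxi$, with $\nabla\Phi=-\by$ and Jacobian matrix $(\Hess\phi)^{-1}\ll\eta^{-1}$. We claim that the tensor of
fifth derivatives satisfies
\begin{equation}\label{fifth}
1\ll|\nabla^5\Phi|\ll\eta^{-7}.
\end{equation}
Each differentiation of the Jacobian matrix costs at most a factor $\eta^{-2}$, which gives the upper bound.
For the lower bound, note that $\nabla\phi_0$ is homogeneous of degree $-8$. So
$(\Hess\phi)\,\by+8\nabla\phi$ and its derivatives in $\by$ are $O(\delta)$. With
$\mathcal E=\bxi\cdot\nabla_{\bxi}$, it follows that $\mathcal E\by+\by/8$ and its first three derivatives in
$\bxi$ are $O(\delta\eta^{-7})=o(1)$. Hence
$$\sum_{i,j,k,l}\xi_i\xi_j\xi_k\xi_l\,\partial_i\partial_j\partial_k\partial_l\,\by
=\mathcal E(\mathcal E-1)(\mathcal E-2)(\mathcal E-3)\by=\frac{9\cdot17\cdot25}{8^4}\,\by+o(1).$$
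Since $\bxi\ll1$ and $|\by|\gg1$, this proves (\ref{fifth}).

No nonzero quintic form vanishes on all of $\{0,\ldots,5\}^3$. So, by (\ref{fifth}), at each point the
maximum of $|(\bk\cdot\nabla_{\br})^5\La\Phi|$ over $\bk$ in this set has a size $\la$ with
$$\La R_+^{-5}\ll\la\ll\La R_-^{-5}\eta^{-7}.$$
Sort the terms of (\ref{three}) by the first $\bk$ that attains the maximum and by the dyadic size of $\la$.
This gives $O(\log x)$ classes, each defined by tame conditions.

Fix a class. Over each line parallel to $\bk$, its solutions $\by$ form $O(1)$ analytic arcs and points.
Along these the amplitude in (\ref{three}) has total variation $O(\eta^{-1/2})$. Only $O(\mathcal R/R_-)$
progressions $\br+\Z\bk$ meet the range of summation. So the class consists of $O(\mathcal R/R_-)$ runs of
consecutive terms of such progressions, of total length $O(\eta^2\mathcal R)$. By Theorem \ref{tools}(c) with
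$k=5$, the sum over a run of length $l$ is
$$\ls\eta^{-1/2}\big(l\la^{1/20}+l^{19/20}+l^{9/10}\la^{-1/50}\big).$$
By H\"older's inequality the class contributes
$$\ls\La^{3/2}\eta^{-1/2}\big(\eta^2\la^{1/20}+\eta^{19/10}R_-^{-1/20}+\eta^{9/5}R_-^{-1/10}\la^{-1/50}\big)$$
to (\ref{three}). When the bounds for $\la$ are inserted, both $\eta$ and $\La$ appear with positive exponents
only. So (\ref{three}) is
\begin{equation}\label{final}
\ls\La_0^{3/2}\Big\{\Big(\frac{N_+^5}{\La_0^4}\Big)^{1/20}+\Big(\frac{N_+}{\La_0}\Big)^{1/20}
+\Big(\frac{N_+}{N_-}\Big)^{1/10}\La_0^{-1/50}\Big\}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
It remains to check that (\ref{smalleta}) and (\ref{final}) are $\ls\NN/K^2$. By (\ref{Lambda}), we need to save
the factor $(LU)^{3/2}$, which is $O(x^{12c})=O(x^{0.0022})$. The first term of (\ref{smalleta}) saves $x^{0.015}$,
and by (\ref{num}) the third term of (\ref{final}) saves $x^{0.003}$.

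For the other two terms we use
$$LU=x^{2c-a+u},\qquad\La_0\gg x^{1/6+(2c-5a+u)/3},\qquad N_+\ll x^{1/8+2c+2a-u}.$$
The required bounds $(LU)^{30}\ll\La_0^4/N_+^5$ and $(LU)^{30}\ll\La_0/N_+$ then follow from
$$202c-40a+71u\le\tfrac18\qquad\mbox{and}\qquad184c-79a+86u\le\tfrac18 .$$
On the region (\ref{region}) both left sides are largest at $a=2c$, $u=8c$. There they equal $690c$ and
$714c=1/8$, respectively. This proves (\ref{goal4}) and Proposition \ref{tri}, and so completes the proof of
Theorem \ref{main}. \qed

\end{document}
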